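\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\newtheorem{addalph}[theoalph]{Addendum}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth rigidity for $3$-dimensional Anosov flows]{A short proof of smooth rigidity for 3-dimensional Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolev, Leguil and Rodriguez Hertz showed that a topological conjugacy between transitive Anosov flows on $3$-manifolds is smooth or exchanges the two SRB measures, unless one of the flows has a $C^{1+\alpha}$ strong foliation. We give a short proof, made of one estimate for the temporal distance and a covering argument. It uses neither normal forms nor asymptotics of periods, and it treats conservative and dissipative flows together. It applies to all $C^r$ flows with $r>2$, with no pinching assumption.
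\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

A flow $X^t$ on a closed connected manifold $M$, with generator $X$, is \emph{Anosov} if there is an invariant splitting $TM=E^s\oplus\R X\oplus E^u$ in which $E^s$ is exponentially contracted in the future and $E^u$ in the past. These two bundles are tangent to the strong foliations $\W^s$ and $\W^u$. A transitive $C^2$ Anosov flow has exactly one invariant probability $m^+$ with absolutely continuous conditionals on unstable leaves, and exactly one, $m^-$, with the same property on stable leaves. They are the positive and negative \emph{SRB measures}. They coincide precisely when the flow preserves a volume~\cite{LS}. The flow is then called \emph{conservative}, and otherwise \emph{dissipative}.

Throughout the paper, $X^t\colon M\to M$ and $Y^t\colon N\to N$ are transitive Anosov flows on $3$-manifolds, of class $C^r$ with $2<r\le\infty$, and $\Phi\colon M\to N$ is a homeomorphism such that
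\[
\Phi\circ X^t=Y^t\circ\Phi .
\]
Such a map preserves the periods of closed orbits. There is no evident reason for it to preserve their multipliers, which is necessary for smoothness. Nevertheless, it does so outside of two exceptional situations. Put $r_*=(r-1)+\mathrm{Lip}$ if $r$ is an integer, and $r_*=r$ otherwise.

\begin{theoalph}\label{thmA}
At least one of the following holds:
\begin{enumerate}
\item $\Phi$ is a $C^{r_*}$ diffeomorphism;
\item $\Phi_*m_X^+=m_Y^-$ and $\Phi_*m_X^-=m_Y^+$;
\item for some $\alpha\in(0,1)$, one of the foliations $\W^s_X,\W^u_X,\W^s_Y,\W^u_Y$ is $C^{1+\alpha}$.
\end{enumerate}
\end{theoalph}

This is the main theorem of Gogolev, Leguil and Rodriguez Hertz~\cite[Theorem~E]{GLRH}. They prove it for $r\ge3$, assuming that the contraction and expansion rates are $k$-pinched for some $k\le r-1$, and they suggest that $r>2$ might suffice. Our purpose is to give a much shorter proof, which also removes these two restrictions. The same argument yields the following.

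\begin{coralph}\label{corB}
If the sets $\{\Phi_*m_X^+,\Phi_*m_X^-\}$ and $\{m_Y^+,m_Y^-\}$ are disjoint, then both flows are constant roof suspensions. In particular, if both flows are conservative and are not constant roof suspensions, then $\Phi$ is a $C^{r_*}$ diffeomorphism.
\end{coralph}

\begin{coralph}\label{corC}
Suppose that both flows are $C^\infty$ and dissipative, and that $\det DX^T(p)=\det DY^T(\Phi(p))$ whenever $X^T(p)=p$. Then $\Phi$ is a $C^\infty$ diffeomorphism.
\end{coralph}

The conservative case of Corollary~\ref{corB} is due to Gogolev and Rodriguez Hertz~\cite{GRH}, and Corollary~\ref{corC} is~\cite[Theorem~A]{GLRH}. We use no result from either paper.

\section{Detailed statements of results}

\subsection{The rigidity problem and prior results}

As in~\cite{GLRH}, smoothness will ultimately come from a classical theorem.

\begin{theorem}[de la Llave--Moriy\'on~\cite{dlLM,dlL}, Pollicott~\cite{Pol}]\label{thm-dll}
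If corresponding periodic orbits of $X^t$ and $Y^t$ have equal stable multipliers and equal unstable multipliers, then $\Phi$ is a $C^{r_*}$ diffeomorphism.
\end{theorem}

The signs of the multipliers are topological invariants, so only their absolute values are at issue. In~\cite{GRH,GLRH} a multiplier is read off from an asymptotic expansion for the periods of orbits that shadow a homoclinic loop. In~\cite{GLRH} the expansion is computed in the adapted charts of Tsujii and Zhang~\cite{TZ}. The vanishing of its leading coefficient is related to smoothness of a strong foliation, and the positive proportion Livshits theorem~\cite{DMR} spreads the information to all periodic orbits. Pairs containing a conservative flow need separate arguments. More recently, Gu and Shi~\cite{GS} obtained rigidity in low regularity when both flows are assumed to have $C^1$ strong unstable foliations.

\subsection{Main technical result}

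We work instead with the \emph{temporal distance} $\Delta(R)$ of a small rectangle $R$ of orbits. This is the amount by which a path along strong leaves around $R$ fails to close up. We write $\hat m^+$ for the measure that $m^+$ induces on transversals. Precise definitions are in Section~\ref{sec-boxes}.

\begin{theoalph}\label{thmD}
Assume that $\Phi_*m_X^-\notin\{m_Y^+,m_Y^-\}$. Then $\W^s_X$ is a $C^{1+\alpha}$ foliation for some $\alpha\in(0,1)$. Moreover, if $M$ is oriented, there is $c\in\R$ such that $\Delta(R)=c\,\hat m_X^+(R)$ for every rectangle $R$ of $X^t$.
\end{theoalph}

A foliation is $C^{1+\alpha}$ if it has $C^{1+\alpha}$ foliation charts. The argument of~\cite{GLRH} also gives regularity of the tangent distribution, which is a stronger property. We recover this too, again without pinching. It is not used elsewhere in the paper.

\begin{addalph}\label{addE}
Under the assumption of Theorem~\ref{thmD}, the distribution $E^s_X$ is $C^{1+\alpha}$ for some $\alpha\in(0,1)$. Consequently, case \textup{(3)} of Theorem~\ref{thmA} may be stated for the distributions.
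\end{addalph}

The idea is to cut $R$ into strips with very short stable sides. The temporal distance of a suitably chosen strip is bounded either by its $\hat m^+$-measure or, roughly, by the length of its stable side. The conjugacy preserves $|\Delta|$, so $Y^t$ supplies a second bound of the same kind. For strips where the first bound is the stable length, we take the geometric mean of the two bounds. The sum of these means is governed by a topological pressure, which is negative under our assumption. Only the $\hat m^+$-measure survives.

Several ingredients have earlier sources. That a conjugacy-invariant time discrepancy decays at the slower of the stable and unstable rates is the central insight of~\cite{GLRH}. Proposition~\ref{prop-dich} is a crude upper bound of this kind, valid at every point. For contact flows the temporal distance is an area, a fact behind the rigidity theorems of Feldman--Ornstein~\cite{FO} and Otal~\cite{Otal}. Temporal distances were used to study conjugacies in~\cite{GRH1}. The sum in Lemma~\ref{lem-area} is a finite-difference relative of the longitudinal cocycle of Foulon and Hasselblatt~\cite{FH}. Estimating a covering by a pressure is a standard device of dimension theory.

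\subsection{Structure of the paper}

Section~\ref{sec-back} collects textbook facts and defines $\Delta$. Section~\ref{sec-dich} estimates $\Delta$ for a single flow. Section~\ref{sec-proofs} compares the two flows and proves Theorems~\ref{thmD} and~\ref{thmA}, followed by the corollaries. The addendum is proved in Appendix~\ref{app}.

\section{Background on SRB measures and the temporal distance}\label{sec-back}

From now on $M$ and $N$ are oriented. This costs nothing. The flows and $\Phi$ lift to the orientation covers, the lifted flows are transitive, and their SRB measures project to the original ones. So the assumption of Theorem~\ref{thmD} lifts, while regularity of a foliation is a local matter.

\subsection{Notation}

Facts quoted in this section without a reference can be found in~\cite{FiH}. The strong leaves are uniformly $C^r$, the bundles $E^s,E^u$ are H\"older, and $\Phi$ is H\"older. In dimension three the weak distributions $E^s\oplus\R X$ and $E^u\oplus\R X$ are $C^{1+\alpha}$ for some $\alpha>0$~\cite{HPS,Has}. We fix such an $\alpha<\min(1,r-2)$.

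We use an adapted metric, so that the H\"older potentials
\[
\psi^s(q)=\frac{d}{dt}\Big|_{t=0}\log\|DX^t|_{E^s(q)}\|,\qquad
\psi^u(q)=-\frac{d}{dt}\Big|_{t=0}\log\|DX^t|_{E^u(q)}\|
\]
are negative. Distances along strong leaves are denoted by $d^s,d^u$, and $\W^*_\eps(q)$ is the open arc of radius $\eps$ around $q$. Here $\eps>0$ is any sufficiently small fixed scale. Constants $C$ may depend on the flows and on $\eps$. We always look into the past, and set
\[
S_n\varphi(q)=\int_{-n}^0\varphi(X^tq)\,dt,\qquad I_n(q)=X^n\big(\W^s_\eps(X^{-n}q)\big).
\]
The arcs $I_n(q)$ shrink to $q$, uniformly in $q$. By bounded distortion, for $x\in I_n(q)$, $y\in\W^u_\eps(q)$ and $0\le k\le n$,
\begin{equation}\label{distortion}
d^s(X^{-k}q,X^{-k}x)\le Ce^{S_n\psi^s(q)-S_k\psi^s(q)},\qquad
d^u(X^{-n}q,X^{-n}y)\le Ce^{S_n\psi^u(q)} .
\end{equation}

\subsection{Pressure and SRB measures}

The pressure of a continuous function is $P(\varphi)=\max_\mu\big(h_\mu+\int\varphi\,d\mu\big)$, where $\mu$ runs over invariant probabilities. The maximizers are the equilibrium states. Call a set $E$ \emph{$(n,\eps)$-separated} if any two of its points have images at distance at least $\eps$ under $X^{-t}$ for some $t\in[0,n]$. We need three facts~\cite{BR,PP}.
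\begin{itemize}
\item[(P1)] If $P(\varphi)<b$ and $\eps>0$, there is $C$ such that $\sum_{q\in E}e^{S_n\varphi(q)}\le Ce^{bn}$ for all $n$ and all $(n,\eps)$-separated sets $E$. (This is the definition of pressure by separated sets.)
\item[(P2)] $P(\psi^u)=P(\psi^s)=0$. The unique equilibrium states of $\psi^u$ and $\psi^s$ are $m^+$ and $m^-$ respectively. They are ergodic and fully supported.
\item[(P3)] Two H\"older functions with the same pressure and the same equilibrium state have equal integrals over each periodic orbit.
\end{itemize}

\subsection{Boxes and the temporal distance}\label{sec-boxes}

The weak foliations cut a small $C^r$ transversal disc $\Sigma$ in two transverse families of curves, tangent to $C^{1+\alpha}$ line fields. Straightening these curves and flowing gives a \emph{box}. This is a positively oriented $C^{1+\alpha}$ chart $(\xi,\eta,t)$, centered on $\Sigma=\{t=0\}$, in which $X=\partial_t$, the weak stable leaves are the planes $\eta=\mathrm{const}$, and the weak unstable leaves are the planes $\xi=\mathrm{const}$. The function $t$ is $C^r$. We fix finitely many boxes such that every ball of some definite radius, much larger than $\eps$, lies well inside one of them.

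In a box the strong leaves are the graphs
\[
\W^s\colon\ \eta=\mathrm{const},\ \ t=T^s(\xi,\eta)+\mathrm{const};\qquad
\W^u\colon\ \xi=\mathrm{const},\ \ t=T^u(\xi,\eta)+\mathrm{const},
\]
normalized by $T^s(0,\eta)=T^u(\xi,0)=0$. Both functions are continuous. The function $T^s$ is uniformly $C^{1+\alpha}$ in $\xi$, and $T^u$ is uniformly $C^{1+\alpha}$ in $\eta$.

A \emph{rectangle} is a set $R=[\xi_1,\xi_2]\times[\eta_1,\eta_2]$ of orbit segments in a box. Define
\begin{gather*}
\square_RG=G(\xi_2,\eta_2)-G(\xi_1,\eta_2)-G(\xi_2,\eta_1)+G(\xi_1,\eta_1),\\
\Delta(R)=\square_R(T^u-T^s).
\end{gather*}
Clearly $\Delta$ is additive under subdivision and continuous in the corners.

A change of box, or the time-one map read in two boxes, has the local form
\[
(\xi,\eta,t)\mapsto\big(\xi'(\xi),\,\eta'(\eta),\,t+g(\xi,\eta)\big).
\]
Here $\xi'$ and $\eta'$ are both increasing or both decreasing. As a function on $\Sigma$, the shift $g$ is $C^2$ with uniformly bounded norm, because it is a difference of two $C^r$ time coordinates. Let $R'$ be the image of $R$. Strong leaves go to strong leaves, so the new $T^u$ differs from $T^u+g$ by a function of $\xi$, and the new $T^s$ differs from $T^s+g$ by a function of $\eta$. Therefore
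\begin{equation}\label{transition}
\square_{R'}T^u=\square_RT^u+\square_Rg,\qquad \square_{R'}T^s=\square_RT^s+\square_Rg,\qquad \Delta(R')=\Delta(R).
\end{equation}

There is also a description without coordinates. For $x\in\W^s_\eps(q)$ and $y\in\W^u_\eps(q)$, let $\Delta_q(x,y)$ be the small time $\tau$ for which $X^\tau(\W^s_\loc(y))$ meets $\W^u_\loc(x)$. Following the graphs from $q$ in the two possible orders gives
\begin{equation}\label{corner}
\Delta_q(x,y)=(T^u-T^s)\Big|_{\xi=\xi(q)}^{\xi=\xi(x)}\,\Big|_{\eta=\eta(q)}^{\eta=\eta(y)} .
\end{equation}
This is $\pm\Delta(R)$ for the rectangle $R$ spanned by $q,x,y$. Since $\Phi$ preserves strong leaves and time, for $x,y$ close to $q$ we have
\begin{equation}\label{match}
\Delta^X_q(x,y)=\Delta^Y_{\Phi(q)}(\Phi(x),\Phi(y)).
\end{equation}

Finally, in a box $m^+=\hat m^+\times dt$, and $\hat m^+$ is preserved by the transitions above. By the standard description of the conditionals of $m^+$,
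\begin{equation}\label{srb}
d\hat m^+=\varrho(\xi,\eta)\,d\eta\,d\nu(\xi),
\end{equation}
where $\nu$ is a finite measure and $\log\varrho$ is bounded and uniformly $\alpha$-H\"older in $\eta$. Since $m^+$ has full support, $\nu$ charges every interval. By compactness,
\begin{equation}\label{lower}
\hat m^+(R)\ge\ell/C\quad\text{if $R$ has a stable side $\W^s_\eps(q)$ and unstable length $\ell\le\eps$ at $q$.}
\end{equation}

\section{A dichotomy for the temporal distance}\label{sec-dich}

This section concerns a single flow. Fix $q\in M$ and $y\in\W^u_\eps(q)$, and put
\[
\ell_k=d^u(X^{-k}q,X^{-k}y),\qquad \omega_n=\sup_{x\in I_n(q)}|\Delta_q(x,y)| .
\]

\begin{lemma}\label{lem-area}
Let $n\ge1$, $x\in I_n(q)$ and $a_k=d^s(X^{-k}q,X^{-k}x)$. Then
\[
|\Delta_q(x,y)|\le C\Big(a_0+\sum_{k=1}^na_k\ell_k+\ell_n\Big).
\]
\end{lemma}

\begin{proof}
For $0\le k\le n$ we have $a_k,\ell_k<\eps$. So $X^{-k}q$, $X^{-k}x$, $X^{-k}y$ span a rectangle $R_k$ in one of our boxes, with sides comparable to $a_k$ and $\ell_k$. The time-one map takes $R_k$ to $R_{k-1}$, with some shift $g_k$. By~\eqref{transition},
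\[
\Delta(R_0)=-\square_{R_0}T^s+\sum_{k=1}^n\square_{R_k}g_k+\square_{R_n}T^u .
\]
The first term is at most $Ca_0$ in absolute value, because $T^s$ is Lipschitz in $\xi$. The last is at most $C\ell_n$, because $T^u$ is Lipschitz in $\eta$.

For the middle terms, view $R_k$ as a subset of the disc $\Sigma$ of its box. Let $\beta$ be the $1$-form on $\Sigma$ that agrees with $dg_k$ on the weak stable line field and vanishes on the weak unstable one. The line fields are $C^1$ and $g_k$ is $C^2$, so $\beta$ is $C^1$ with bounded norm. By Stokes' theorem,
\[
|\square_{R_k}g_k|=\Big|\int_{\partial R_k}\beta\Big|=\Big|\int_{R_k}d\beta\Big|\le Ca_k\ell_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-dich}
For each $\delta>0$ there is $K$, independent of $q$ and $y$, such that at least one of the following holds:
\begin{itemize}
\item[(s)] $\omega_n=O\big(e^{\delta n+S_n\psi^s(q)}\big)$ as $n\to\infty$, with a constant that may depend on $q$ and $y$;
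\item[(u)] $\omega_n\le K\ell_n$ for infinitely many $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s_k=e^{-S_k\psi^s(q)}$ and $Z_n=1+\sum_{k=1}^ns_k\ell_k$. By~\eqref{distortion} we have $a_k\le Cs_k/s_n$, so Lemma~\ref{lem-area} gives
\[
\omega_n\le CZ_n/s_n .
\]
If $Z_n\le e^\delta Z_{n-1}$ for all large $n$, then $Z_n=O(e^{\delta n})$ and (s) holds. Otherwise there are infinitely many $n$ with
\[
s_n\ell_n=Z_n-Z_{n-1}\ge(1-e^{-\delta})Z_n ,
\]
and (u) holds with $K=C/(1-e^{-\delta})$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Comparing the two flows}

Objects without an index refer to $X^t$.

\begin{proposition}\label{prop-dom}
If $\Phi_*m_X^-\notin\{m_Y^+,m_Y^-\}$, there is $K'$ such that $|\Delta(R)|\le K'\hat m^+(R)$ for all sufficiently small rectangles $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: two negative pressures.} For $*=s,u$ let
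\[
\varphi^*=\tfrac12\big(\psi^s_X+\psi^*_Y\circ\Phi\big).
\]
If $\mu$ is an equilibrium state of $\varphi^*$, then
\[
2P(\varphi^*)=\Big(h_\mu+\int\psi^s_X\,d\mu\Big)+\Big(h_{\Phi_*\mu}+\int\psi^*_Y\,d\Phi_*\mu\Big).
\]
By (P2) both brackets are nonpositive. The first vanishes only if $\mu=m_X^-$, and the second only if $\Phi_*\mu$ is an SRB measure of $Y^t$. By assumption these cannot happen together. So we can fix $\delta>0$ with
\[
P(\varphi^s)<-3\delta,\qquad P(\varphi^u)<-3\delta .
\]

\emph{Step 2: good scales at every point.} Fix a small scale $\eps'$ for $Y^t$. Then take the scale $\eps$ for $X^t$ so small that $\Phi(\W^*_\eps(q))\subset\W^*_{\eps'}(\Phi(q))$ for all $q$ and $*=s,u$. In particular, $\Phi(I_n(q))\subset I^Y_n(\Phi(q))$.

Let $R=[\xi_1,\xi_2]\times J$, with $J=[\eta_1,\eta_2]$, be much smaller than $\eps$. Let $I$ be a strong stable arc lying over $[\xi_1,\xi_2]\times\{\eta_1\}$. We identify subarcs of its local leaf with intervals, using the coordinate $\xi$. For $q\in I$, let $y_q\in\W^u_\eps(q)$ be the point with $\eta=\eta_2$. Let $\omega_n(q)$ and $\ell_n(q)$ be the quantities of Section~\ref{sec-dich} for the pair $(q,y_q)$.

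We claim that for each $q\in I$ there are infinitely many $n$ satisfying one of the two inequalities
\begin{align}
\omega_n(q)&\le CK\,\hat m^+\big(I_n(q)\times J\big),\label{good}\\
\omega_n(q)&\le e^{2\delta n}\big(e^{S_n\varphi^s(q)}+e^{S_n\varphi^u(q)}\big).\label{small}
\end{align}
Apply Proposition~\ref{prop-dich} to $X^t$ at $(q,y_q)$.

Suppose that (u) holds. The map $X^{-n}$ carries $I_n(q)\times J$ to a rectangle with stable side $\W^s_\eps(X^{-n}q)$ and unstable length $\ell_n(q)$. Invariance of $\hat m^+$ and~\eqref{lower} give $\ell_n(q)\le C\hat m^+(I_n(q)\times J)$. So~\eqref{good} holds infinitely often.

Suppose that (s) holds, so that $\omega_n(q)=O\big(e^{\delta n+S_n\psi^s_X(q)}\big)$. By~\eqref{match}, $\omega_n(q)$ is at most the corresponding quantity for $Y^t$ at $(\Phi(q),\Phi(y_q))$. Apply Proposition~\ref{prop-dich} there, and use~\eqref{distortion} to bound $\ell_n$ in case (u). For $*=s$ or $*=u$ we get
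\[
\omega_n(q)=O\big(e^{\delta n+S_n(\psi^*_Y\circ\Phi)(q)}\big)
\]
along an infinite sequence of $n$. The geometric mean of the two bounds is $O\big(e^{\delta n+S_n\varphi^*(q)}\big)$. So~\eqref{small} holds for all large $n$ in this sequence, and the claim is proved.

\emph{Step 3: summation.} Fix a large integer $n_0$. For each $q\in I$ choose $n(q)\ge n_0$ as in the claim. From the open arcs $I_{n(q)}(q)$ extract a minimal finite cover of $I$. Number its arcs $A_j=I_{n_j}(q_j)$ from left to right. By minimality, $A_i\cap A_j=\varnothing$ whenever $|i-j|\ge2$.

Consider the function $F(\xi)=(T^u-T^s)(\xi,\eta_2)-(T^u-T^s)(\xi,\eta_1)$. Then $\Delta(R)=F(\xi_2)-F(\xi_1)$. By~\eqref{corner}, $F(x)-F(q_j)=\Delta_{q_j}(x,y_{q_j})$ for $x\in A_j$. Adding up the oscillations of $F$, we obtain
\[
|\Delta(R)|\le2\sum_j\omega_{n_j}(q_j).
\]

Each point lies in at most two arcs. So the terms satisfying~\eqref{good} add up to at most $2CK\,\hat m^+\big(\bigcup_jA_j\times J\big)$, which tends to $2CK\,\hat m^+(R)$ as $n_0\to\infty$.

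Group the other terms according to the value $n=n_j$ and the parity of $j$. If $q_i\ne q_j$ belong to the same group, then $q_i\notin I_n(q_j)$. Hence $d^s(X^{-t}q_i,X^{-t}q_j)$ is less than $\eps$ at $t=0$ and at least $\eps$ at $t=n$. At some intermediate time it equals $\eps$, and the distance in $M$ is then at least $\eps/2$. Thus each group is $(n,\eps/2)$-separated. By~\eqref{small}, (P1) and Step~1, these terms add up to at most
\[
C\sum_{n\ge n_0}e^{2\delta n}e^{-3\delta n},
\]
which tends to $0$ as $n_0\to\infty$. This proves the proposition with $K'=4CK$.
\end{proof}

\subsection{A smooth foliation: proof of Theorem~\ref{thmD}}

Since $\Delta(R)$ is continuous in the corners, Proposition~\ref{prop-dom} remains true with $\hat m^+$ evaluated on the interior of $R$. So in each box $\Delta$ is an additive function of half-open rectangles, dominated by $K'\hat m^+$. It therefore extends to a signed measure, which by continuity gives no mass to the sides of rectangles.

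By~\eqref{transition}, the measures $\Delta\times dt$ agree on overlaps of boxes. They define a flow-invariant signed measure on $M$ that has a bounded density with respect to $m^+$. This density is invariant, so by ergodicity it is a constant $c$. Thus $\Delta=c\,\hat m^+$.

Apply this to the rectangle with opposite corners $(0,0)$ and $(\xi,\eta)$. With oriented integrals,~\eqref{srb} gives
\begin{equation}\label{formula}
T^s(\xi,\eta)=T^s(\xi,0)+T^u(\xi,\eta)-T^u(0,\eta)-c\int_0^\xi\!\!\int_0^\eta\varrho(\xi',\eta')\,d\eta'\,d\nu(\xi').
\end{equation}
The right-hand side is uniformly $C^{1+\alpha}$ in $\eta$, and we already know that $T^s$ is uniformly $C^{1+\alpha}$ in $\xi$. Journ\'e's lemma~\cite{Jou} says that a function which is uniformly $C^{1+\alpha}$ along two transverse foliations with uniformly regular leaves is $C^{1+\alpha}$. Hence $T^s$ is $C^{1+\alpha}$, and $(\xi,\eta,t-T^s(\xi,\eta))$ is a $C^{1+\alpha}$ foliation chart for $\W^s$.\qed

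\subsection{The trichotomy: proof of Theorem~\ref{thmA}}

Suppose that (3) fails. Apply Theorem~\ref{thmD} to $\Phi$ and to $\Phi^{-1}$, and then do the same for the reversed flows. We find that
\[
\{\Phi_*m_X^+,\Phi_*m_X^-\}=\{m_Y^+,m_Y^-\}.
\]
So either (2) holds, or $\Phi_*m_X^+=m_Y^+$ and $\Phi_*m_X^-=m_Y^-$. In the latter case, by (P2) and (P3), the functions $\psi^*_X$ and $\psi^*_Y\circ\Phi$ have equal integrals over periodic orbits for $*=s,u$. This says that the multipliers match, and Theorem~\ref{thm-dll} gives (1).\qed

\subsection{A common SRB measure: proof of Corollary~\ref{corB}}

Theorem~\ref{thmD} applies to both $\Phi$ and $\Phi^{-1}$, so $\Delta^X=c\,\hat m_X^+$ and $\Delta^Y=c'\hat m_Y^+$. By~\eqref{match}, $|c|\,\Phi_*m_X^+=|c'|\,m_Y^+$. These are multiples of two different probability measures, so $c=c'=0$. Vanishing of the temporal distance means that $\W^s$ and $\W^u$ are jointly integrable. In dimension three this forces the flow to be a constant roof suspension, by Plante~\cite[\S3]{Pla}.

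If both flows are conservative and are not such suspensions, it follows that $\Phi$ sends the invariant volume of $X^t$ to that of $Y^t$. We conclude by (P3) and Theorem~\ref{thm-dll}.\qed

\subsection{Jacobian rigidity: proof of Corollary~\ref{corC}}

For a dissipative flow $m^+\ne m^-$, so (P2) gives
\begin{equation}\label{sign}
\int(\psi^s-\psi^u)\,dm^+<0<\int(\psi^s-\psi^u)\,dm^- .
\end{equation}
On a periodic orbit $\gamma$ of period $T(\gamma)$, both $\psi^s-\psi^u$ and $\dv X$ integrate to the logarithmic Jacobian $j(\gamma)$. Periodic measures are dense among invariant measures, so there are orbits with $j(\gamma_1)<0<j(\gamma_2)$.

Choose a large $\kappa$ for which $\kappa T(\gamma_1)+j(\gamma_1)$ and $\kappa T(\gamma_2)+j(\gamma_2)$ have irrational ratio. Replace the generators by $X/(\kappa+\dv X)$ and $Y/(\kappa+\dv Y)$. The multipliers do not change, and corresponding orbits now have the common period $\kappa T(\gamma)+j(\gamma)$. By the Livshits theorem the new flows are conjugate, with the same correspondence of orbits. They are dissipative, and by the choice of $\kappa$ they are not constant roof suspensions.

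We keep the same notation for the new flows and their conjugacy. The functions $\psi^s_X-\psi^u_X$ and $(\psi^s_Y-\psi^u_Y)\circ\Phi$ have equal integrals against periodic measures, hence against all invariant measures. By~\eqref{sign}, $\Phi_*m_X^+\ne m_Y^-$ and $\Phi_*m_X^-\ne m_Y^+$. Corollary~\ref{corB} then gives $\Phi_*m_X^+=m_Y^+$ or $\Phi_*m_X^-=m_Y^-$. By (P3), one of the two families of multipliers matches. The Jacobians match, so the other family does too. Now apply Theorem~\ref{thm-dll} to the original flows.\qed

\appendix
\section{Regularity of the stable distribution}\label{app}

We prove Addendum~\ref{addE} by an interpolation argument in the spirit of~\cite{Jou}. Decrease $\alpha$ so that $E^s$ is $\alpha$-H\"older. The distribution $E^s$ is uniformly $C^{1+\alpha}$ along weak stable leaves. By Journ\'e's lemma, it suffices to show that it is uniformly $C^{1+\alpha/2}$ along $\W^u_\loc(p)$, $p\in M$. All bounds below are uniform in $p$.

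\subsection*{Coordinates}
Take $C^{2+\alpha}$ coordinates $(z,w,t)$ at $p$ in which $X=\partial_t$, the $z$-axis is $\W^s_\loc(p)$, and the $w$-axis is $\W^u_\loc(p)$. In the plane $t=0$ the weak line fields are spanned by $\partial_z+a\partial_w$ and $b\partial_z+\partial_w$, where $a,b\in C^{1+\alpha}$ and $b(0,w)=0$. At $(0,\eta,0)$ the line $E^s$ is spanned by $\partial_z+a\partial_w+\theta(\eta)\partial_t$. The function $\theta$ is $\alpha$-H\"older, and we must show that it is $C^{1+\alpha/2}$.

Let $z=\gamma_\xi(w)$ be the weak unstable curve through $(\xi,0)$, and let $w=\sigma(z,\eta)$ be the weak stable curve through $(0,\eta)$. Denote their intersection by $(z_\xi(\eta),w_\xi(\eta))$. Then $(\xi,\eta,t)$ is a box, in which $T^s(\xi,0)=T^u(0,\eta)=0$. The functions $\sigma$ and $w_\xi$ are bounded in $C^{1+\alpha}$. For small $\xi>0$,
\[
(\log\gamma_\xi)'(w)=\int_0^1\partial_zb\big(s\gamma_\xi(w),w\big)\,ds,\qquad
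w_\xi(\eta)-\eta=z_\xi(\eta)\int_0^1a\big(sz_\xi(\eta),\sigma(sz_\xi(\eta),\eta)\big)\,ds .
\]
Since $\gamma_\xi(0)=\xi$ and $z_\xi=\gamma_\xi\circ w_\xi$, the first identity shows that $f_\xi:=z_\xi/\xi$ is bounded in $C^{1+\alpha}$ and bounded away from zero. The second then shows that $(w_\xi-\mathrm{id})/\xi$ is bounded in $C^{1+\alpha}$.

\subsection*{A decomposition}
Strong unstable leaves are uniformly $C^{2+\alpha}$, and the conditional densities of $m^+$ along them are uniformly $C^{1+\alpha}$~\cite{dlL}. Hence
\[
T^u(\xi,\eta)=G_\xi(w_\xi(\eta)),\qquad \int_0^\eta\varrho(\xi',\eta')\,d\eta'=L_{\xi'}(w_{\xi'}(\eta)),
\]
with $G_\xi$ and $L_{\xi'}$ bounded in $C^{2+\alpha}$. For any such function $G$ and any $0\le\xi'\le\xi$, Taylor's formula gives
\[
G\circ w_{\xi'}=G+G'\cdot(w_{\xi'}-\mathrm{id})+O(\xi^2).
\]
Substituting into~\eqref{formula}, we get $T^s(\xi,\cdot)=A_\xi+\xi B_\xi+O(\xi^2)$, with $A_\xi$ bounded in $C^{2+\alpha}$ and $B_\xi$ bounded in $C^{1+\alpha}$. On the other hand, strong stable leaves are uniformly $C^2$, so $T^s(\xi,\cdot)=\theta z_\xi+O(\xi^2)$. Therefore
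\begin{equation}\label{decomp}
\theta f_\xi=A_\xi/\xi+B_\xi+O(\xi).
\end{equation}

\subsection*{Interpolation}
Let $H$ be an interval of small length $h$, let $\eta_0\in H$, and take $\xi=h^{1+\alpha/2}$. On $H$, replace $A_\xi$ and $B_\xi$ by their Taylor polynomials of degrees two and one. By~\eqref{decomp}, $\theta f_\xi$ differs from a quadratic polynomial by
\[
O\big(h^{2+\alpha}/\xi+h^{1+\alpha}+\xi\big)=O\big(h^{1+\alpha/2}\big).
\]
Since $\theta$ is $\alpha$-H\"older and $f_\xi$ is bounded in $C^{1+\alpha}$, on $H$ we also have
\[
\theta(\eta)f_\xi(\eta)=\theta(\eta)f_\xi(\eta_0)+\theta(\eta_0)f_\xi'(\eta_0)(\eta-\eta_0)+O(h^{1+\alpha}).
\]
Dividing by $f_\xi(\eta_0)$, we see that $\theta$ itself is within $O(h^{1+\alpha/2})$ of a quadratic polynomial on $H$. So the third differences of $\theta$ with step $h$ are $O(h^{1+\alpha/2})$. For a bounded continuous function, this condition implies a bound in $C^{1+\alpha/2}$~\cite[Chapter~2, \S\S8--9]{DL}.\qed

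\end{document}
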